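# Cutoff for the recombination equation via ancestral partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the deterministic recombination equation for sequences of $n$ sites and ask how many generations it needs to approach linkage equilibrium in total variation, from the worst initial population. A sharp answer has been available for unlinked sites. By following the ancestry of one individual, we obtain bounds for every two-parent recombination mechanism, with no assumption on allele frequencies. They locate the mixing time at the moment when the squared probabilities of joint inheritance, summed over all pairs of sites, fall to one. We deduce necessary and sufficient conditions for cutoff for single crossovers with arbitrary rates, for a large class of interference models, and for Haldane's model with an arbitrary genetic map. In the last case, the formula for the mixing time changes at recombination fraction $1-1/\sqrt2$. An example shows that the usual product condition does not imply cutoff for general mechanisms.

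## 1 Introduction

Recombination wears down the associations between the sites of a genetic sequence. In an infinite, randomly mating population, it is described by a quadratic difference equation whose solutions converge to the product of their one-site marginals (Geiringer 1944). For a fixed number of sites, the asymptotic rate of convergence is well understood (Bennett 1954; Martínez 2017). When the number of sites is large, a different question arises: after how many generations is the law of the *whole sequence* close to equilibrium? Rabani, Rabinovich and Sinclair (1998) bounded this *mixing time* in general and found its order of magnitude for the classical crossover models. Caputo and Sinclair (2018) and Caputo and Parisi (2024) determined rates of entropy decay. Caputo, Labbé and Lacoin (2025) then proved *cutoff*, an abrupt passage to equilibrium, at time $\log_2 n$ for two equally frequent letters at each of $n$ sites, and Kim and Seo (2025) extended this to more general alphabets and frequencies. These sharp results concern *uniform crossover*, where the sites choose their parents independently. For sites linked along a chromosome, the leading constant and the existence of cutoff have, to our knowledge, remained open, even for single crossovers.

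We answer these questions with the idea by which Baake and von Wangenheim (2014) solved the single-crossover equation. The nonlinear forward dynamics is replaced by the *ancestry of one individual*, a random splitting process that is consistent under marginalisation and whose pieces evolve independently once separated. Those authors study a fixed number of generations and leave the long-term behaviour aside. In our problem, the difficulty is that the population looks mixed well before the ancestry has fallen apart into single sites. We must therefore decide which surviving blocks can be *detected*. Larger blocks are easier to detect than pairs, especially when alleles are rare, but they also break up faster. For two parents, these effects turn out to balance in such a way that pairs decide the matter.

The paper is arranged as follows. Section 2 introduces the equation and three time scales, all computed from the pairwise recombination fractions. In Section 3, we turn to the ancestral process and derive lower bounds. We treat single crossovers first (Theorem 1) and then arbitrary mechanisms (Theorem 2), which gives a general cutoff criterion. Loosely linked sites need a further argument, which we supply for Haldane's model (Theorem 3). Section 4 compares the results with earlier work and says what remains open.

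## 2 The recombination equation forward in time

### 2.1 The model

Let $S=\{1,\dots,n\}$, $n\ge2$, be the set of *sites*, each of which carries one of $q\ge2$ letters. A population is a probability measure $p$ on $\{1,\dots,q\}^S$, and $p^A$ denotes its marginal on $A\subseteq S$. A *recombination mechanism* is the law of a random vector $\sigma\in\{-1,+1\}^S$, where $\sigma_i$ names the parent that supplies site $i$. We may and do assume that $\sigma$ and $-\sigma$ have the same law. With $A^\pm=\{i\in A:\sigma_i=\pm1\}$, the recombination equation reads

$$p_{t+1}=\Phi(p_t),\qquad \Phi(p)=\mathbb E\big[p^{S^+}\otimes p^{S^-}\big],\qquad p_0=p. \tag{1}$$

It conserves the one-site marginals, so the relevant equilibrium is $\pi=\bigotimes_{i\in S}p^{\{i\}}$. Letters of frequency zero are discarded whenever we divide by $\pi$.

We say that a *crossover* occurs at the *link* $\alpha\in\{1,\dots,n-1\}$ if $\sigma_\alpha\ne\sigma_{\alpha+1}$, and write $\varrho_\alpha$ for the probability of this event. Two models deserve names.

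- In the *single-crossover model*, at most one crossover occurs. Here $\varrho_\alpha>0$ and $\sum_\alpha\varrho_\alpha\le1$.
- In *Haldane's model* (Haldane 1919), also called Poisson crossover, the crossovers at different links are independent, with $0<\varrho_\alpha\le\frac12$. The case $\varrho_\alpha\equiv\frac12$ is uniform crossover.

### 2.2 Distance to equilibrium and time scales

Let

$$d(t)=\sup_p\|p_t-\pi\|_{\rm TV},\qquad t_{\rm mix}(\varepsilon)=\min\{t\in\mathbb N_0:d(t)\le\varepsilon\}.$$

The function $d$ is nonincreasing, since $p$ and $\Phi(p)$ have the same equilibrium. A sequence of mechanisms, with $n\to\infty$ and $q$ fixed, has *cutoff* if $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1-\varepsilon)\to1$ for all $\varepsilon\in(0,\frac12)$.

For $A\subseteq S$, let $r_A$ be the probability that $\sigma$ is constant on $A$. We write $r_{ij}=r_{\{i,j\}}$ and $\theta_{ij}=1-r_{ij}$, so that $r_{ii}=1$. The *recombination fractions* $\theta_{ij}$, $i\neq j$, are assumed to be positive. For real $t\ge0$, put

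$$H(t)=\sum_{i<j}r_{ij}^{2t}.$$

Our three time scales are

$$t_*=\min\{t\in\mathbb N_0:H(t)\le1\},\qquad t_{\rm loc}=\min\Big\{t\in\mathbb N:\max_i\sum_{j\ne i}r_{ij}^t\le\tfrac12\Big\},\qquad t_{\rm rel}=\max_{i\ne j}\frac1{\theta_{ij}}.$$

Thus $t_{\rm rel}$ is the time needed to separate the most tightly linked pair, and $t_{\rm loc}$ is the time after which any given site is likely to be separated from all others. The definitions give

$$H(t+t_{\rm loc})\le\tfrac14H(t),\qquad H(t+u)\le e^{-2u/t_{\rm rel}}H(t). \tag{2}$$

We also need the contribution of neighbouring sites,

$$H_1(t)=\sum_\alpha(1-\varrho_\alpha)^{2t},\qquad t_1=\min\{t\in\mathbb N_0:H_1(t)\le1\}.$$

## 3 Ancestral partitions and mixing

### 3.1 The ancestral process

Take one individual and record, for each generation in the past, which of its sites come from the same ancestor.

**Definition 1 (Ancestral process).** Let $\Sigma_0=\{S\}$. Given the partition $\Sigma_t$, draw an independent copy of $\sigma$ for each block $B$, and replace $B$ by the nonempty sets among $B^+$ and $B^-$. The resulting partition is $\Sigma_{t+1}$.

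For single crossovers, this is the segmentation process of Baake and von Wangenheim (2014). The following facts are known in general (Rabani et al. 1998; Baake and Baake 2016; Martínez 2017).

**Proposition 1 (Representation and marginalisation).** *For $s,t\in\mathbb N_0$,*

$$p_{s+t}=\mathbb E\bigotimes_{B\in\Sigma_s}p_t^B. \tag{3}$$

*The partition $\Sigma_t|_A$ induced on $A\subseteq S$ evolves as the ancestral process started from $\{A\}$. In particular, $A$ lies within one block of $\Sigma_t$ with probability $r_A^t$, and $p_t^A=\mathbb E\bigotimes_{B\in\Sigma_t|_A}p^B$.*

*Proof.* Taking marginals in (1) gives $p_{t+1}^B=\mathbb E[p_t^{B^+}\otimes p_t^{B^-}]$. Since the blocks split independently,

$$\mathbb E\bigotimes_{B\in\Sigma_s}p_{t+1}^B=\mathbb E\bigotimes_{B\in\Sigma_{s+1}}p_t^B,$$

and (3) follows by induction on $s$. The way in which $B\cap A$ splits depends only on the restriction of $\sigma$ to $B\cap A$, which gives the remaining statements. ∎

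The partition into singletons contributes $\pi$ to the representation of $p_t$. This yields the bound of Rabani et al. (1998),

$$d(t)\le\mathbb P(\Sigma_t\text{ has a block of size at least two})\le H(t/2), \tag{4}$$

and hence $t_{\rm mix}(\varepsilon)\le2t_*+O_\varepsilon(t_{\rm rel})$. Our aim is to remove the factor two.

Since $\Sigma_t$ has at most $2^t$ blocks, we also have $\sum_{i,j}r_{ij}^t=\mathbb E\sum_{B\in\Sigma_t}|B|^2\ge n^22^{-t}$. At $t=t_{\rm loc}$, the left side is at most $3n/2$, so that

$$n\le\tfrac32\,2^{t_{\rm loc}}\le3^{t_{\rm loc}}. \tag{5}$$

### 3.2 Lower bounds

For disjoint pairs of sites $e$ and $e'$, let $r_{e|e'}$ be the probability that $\sigma$ is constant on $e$ and constant on $e'$.

**Lemma 1.** *The following holds for every mechanism.*

(a) *Let $M$ be a nonempty family of disjoint pairs, and let $\kappa\ge0$ satisfy*

$$r_{e|e'}-r_er_{e'}\le\kappa\,(r_er_{e'}-r_{e\cup e'})\qquad\text{for all distinct }e,e'\in M. \tag{6}$$

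*Then $d(t)\ge1-4\kappa-8/V$, where $V=\sum_{e\in M}r_e^{2t}$.*

(b) *One has $d(t)\ge1-15\,(n2^{-t})^{-1/3}$.*

(c) *If a sequence of mechanisms has cutoff, then $t_{\rm rel}=o(t_{\rm mix}(\frac12))$ and $t_{\rm rel}=o(t_*)$.*

*Proof.* We use only two letters, written $\pm1$. Sites that are not mentioned carry independent fair signs, and $\pi$ is uniform in each case.

(a) Under $p$, let the two sites of each $e\in M$ carry a common fair sign, independently for different $e$. Put $y_e=x_ix_j$ for $e=\{i,j\}$. Given $\Sigma_t$, the $y_e$ are independent; $y_e=1$ if $e$ lies within a block, and $y_e$ is a fair sign otherwise. Under $p_t$, therefore, $y_e$ has mean $w_e=r_e^t$, and the mean of $y_ey_{e'}$ is the probability $P_t$ that both pairs are unbroken at time $t$.

Put $u=r_er_{e'}$ and $a=r_{e\cup e'}$. Decomposing according to the first generation gives

$$P_{t+1}=aP_t+(r_{e|e'}-a)u^t,\qquad P_0=1.$$

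If $P_t\le(1+\kappa)u^t$, then $P_{t+1}\le(a\kappa+r_{e|e'})u^t\le(1+\kappa)u^{t+1}$ by (6). Hence $P_t\le(1+\kappa)w_ew_{e'}$ for all $t$.

The statistic $Q=\sum_ew_ey_e$ thus has mean $V$ and variance at most $V+\kappa V^2$ under $p_t$. Under $\pi$, it has mean $0$ and variance $V$. Chebyshev's inequality for the event $\{Q>V/2\}$ gives the claim.

(b) We may assume $z=n2^{-t}\ge1$. Choose $R=\lfloor z^{1/3}\rfloor$ disjoint groups of $m=\lfloor n/R\rfloor$ sites. Under $p$, give each group a common fair sign, independently of the other groups. Given $\Sigma_t$, the sums of the letters in the groups are independent. Each is a weighted sum of at most $2^t$ independent fair signs, with nonnegative weights adding up to $m$. Its variance $v$ is thus at least $m^22^{-t}$, and its fourth moment is at most $3v^2$.

By the Paley–Zygmund inequality, the square of each sum is at least $m^22^{-t}/2$ with conditional probability at least $1/12$. Under $p_t$, this happens for some group with probability at least $1-(11/12)^R\ge1-11z^{-1/3}$. Under $\pi$, Markov's inequality bounds that probability by $2R\,2^t/m\le4R^2/z\le4z^{-1/3}$.

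(c) Give a common fair sign to a pair $\{i,j\}$ with $\theta_{ij}=1/t_{\rm rel}$. The event $\{x_i=x_j\}$ shows that $d(t)\ge\frac12(1-1/t_{\rm rel})^t$, so that

$$t_{\rm mix}(\varepsilon)\ge(t_{\rm rel}-1)\log(1/2\varepsilon).$$

Under cutoff, $t_{\rm mix}(\varepsilon)\sim t_{\rm mix}(\frac12)$ for every $\varepsilon$, and this tends to infinity by (b). The first claim follows, and (4) gives the second. ∎

In both the single-crossover model and Haldane's model, two disjoint pairs of neighbouring sites satisfy $r_{e|e'}\le r_er_{e'}$. We may therefore apply (a) with $\kappa=0$ to the odd links or to the even links, whichever contribute more to $H_1(t)$. In these two models,

$$d(t)\ge1-16/H_1(t). \tag{7}$$

### 3.3 A first case: single crossovers

Here all blocks are intervals, and the mechanism behind the factor two is easy to see.

**Theorem 1 (Single crossovers).** *In the single-crossover model with arbitrary rates,*

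$$1-\frac{16}{H_1(t)}\le d(t)\le H_1(t)+\tfrac12\big(e^{(q-1)H_1(t)}-1\big)^{1/2}.$$

*Consequently, $t_{\rm mix}(\varepsilon)=t_1+O_{\varepsilon,q}(t_{\rm rel})$ for $0<\varepsilon<1$, and cutoff occurs if and only if $t_{\rm rel}=o(t_1)$.*

*Proof.* The lower bound is (7). Let $D$ be the set of links that are unbroken at time $t$, and put $w_\alpha=(1-\varrho_\alpha)^t$. In one generation, a set $I$ of links within a block survives with probability $1-\sum_{\alpha\in I}\varrho_\alpha\le\prod_{\alpha\in I}(1-\varrho_\alpha)$. Different blocks are independent, so

$$\mathbb P(I\subseteq D)\le\prod_{\alpha\in I}w_\alpha$$

for every set $I$ of links. The event $G$ that $D$ contains no two adjacent links thus fails with probability at most $\sum_\alpha w_\alpha w_{\alpha+1}\le H_1(t)$.

Let $1+f_\alpha$ be the density of $p^{\{\alpha,\alpha+1\}}$ with respect to the product of its marginals. Under $\pi$, the function $f_\alpha$ has conditional mean zero given either of its two variables. Moreover $\mathbb E_\pi f_\alpha^2\le q-1$, because the joint probability of two letters is at most the probability of either one. The part of $p_t$ that comes from $G$ has density

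$$\mathbb E\Big[1_G\prod_{\alpha\in D}(1+f_\alpha)\Big]=\mathbb P(G)+\sum_{I\ne\varnothing}\mathbb P(G,\,I\subseteq D)\prod_{\alpha\in I}f_\alpha,$$

where $I$ runs over sets without adjacent links.

The products for two such sets $I\ne I'$ are orthogonal in $L^2(\pi)$, since the left endpoint of the leftmost link of $I\triangle I'$ occurs in exactly one factor. The last sum therefore has squared norm at most

$$\prod_\alpha\big(1+(q-1)w_\alpha^2\big)-1\le e^{(q-1)H_1(t)}-1.$$

The Cauchy–Schwarz inequality gives the upper bound. The consequences follow from $H_1(t+u)\le e^{-2u/t_{\rm rel}}H_1(t)$ and Lemma 1(c). ∎

For $\varrho_\alpha=1/(n-1)$, we obtain $t_{\rm mix}(\varepsilon)=\frac12n\log n+O(n)$. At that time, of the order of $\sqrt n$ links are still unbroken, but they are hidden among chance agreements.

### 3.4 The mixing time for an arbitrary mechanism

In general, blocks need not be intervals, and triples need not be negligible when $H$ is small. Nevertheless, the same time $t_*$ appears.

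**Theorem 2 (Mixing time from recombination fractions).** *For $\varepsilon\in(0,\frac12]$, $\delta>0$ and $q\ge2$, there are constants $C_1=C_1(\varepsilon)$ and $C_2=C_2(\varepsilon,\delta,q)$ such that, for every $n$ and every recombination mechanism,*

$$t_*-C_1t_{\rm loc}\ \le\ t_{\rm mix}(1-\varepsilon)\ \le\ t_{\rm mix}(\varepsilon)\ \le\ (1+\delta)\,t_*+C_2t_{\rm loc}.$$

**Remark 1.**

1. The bounds involve only the pairwise recombination fractions. No other property of the law of $\sigma$ enters.
2. The supremum in $d(t)$ includes populations with arbitrarily rare letters.
3. Some dependence on $q$ is unavoidable. If all sites carry one common uniform letter and $q\to\infty$, the blocks can be read off the sequence, and the first inequality in (4) becomes an equality.

The plan for the upper bound is to run the ancestral process for a multiple of $t_{\rm loc}$, after which the blocks are small. They then evolve independently, so their squared Hellinger distances from equilibrium can be added. We write $h^2(\mu,\pi)=\sum_x(\sqrt{\mu(x)}-\sqrt{\pi(x)})^2$. This quantity is convex in $\mu$, is subadditive over product measures, and dominates $\|\mu-\pi\|_{\rm TV}^2$.

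*Proof of Theorem 2.* For $|A|\ge2$, let $\bar r_A$ be the largest $r_{ij}$ over distinct $i,j\in A$. Put $\gamma_b=2(b-1)/b$. We begin with three estimates.

**(A) Lifetime of a block.** *If $|A|=b\ge2$, then*

$$r_A\le\bar r_A^{\,\gamma_b}. \tag{8}$$

*If $b\ge3$, then*

$$\mathbb P(\Sigma_t|_A\text{ has no singleton})\le10\,b^3\,\bar r_A^{\,\gamma_bt}. \tag{9}$$

Write $r=\bar r_A$. A division of $A$ into two parts separates at most $b^2/4$ pairs. Taking expectations gives

$$\binom b2(1-r)\le\frac{b^2}4(1-r_A).$$

Hence $r_A\le1-\gamma_b(1-r)\le r^{\gamma_b}$, by Bernoulli's inequality and $\gamma_b\ge1$. This is (8).

For (9), note that $r\ge\frac13$, since two of any three sites come from the same parent. Let $T$ be the generation in which $A$ first splits. By (8), $\mathbb P(T>g)\le r^{\gamma_bg}$. If $T\le t$, the two parts evolve independently afterwards. In each part, a chosen site still has a partner at time $t$ with probability at most $b\,r^{t-T}$. The probability in (9) is thus at most $b^2\,\mathbb E\,r^{2(t-T)_+}$. Summation by parts gives

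$$\mathbb E\,r^{2(t-T)_+}\le r^{2t}+(r^{-2}-1)\sum_{g=0}^{t-1}r^{\gamma_bg+2(t-g)}\le r^{\gamma_bt}\Big(1+9\,\frac{1-r^2}{1-r^{2/b}}\Big)\le(1+9b)\,r^{\gamma_bt},$$

where we used $2-\gamma_b=2/b$. This proves (9).

**(B) Visibility of a block.** *Let $P$ be a partition of $A$ into parts of size at most $\beta$, where $\beta\ge2$, and let $\mu=\bigotimes_{F\in P}p^F$. Then*

$$\mathbb E_\pi\big|\mu/\pi^A-1\big|^{\beta/(\beta-1)}\le1+q^{|A|}. \tag{10}$$

Indeed,

$$p^F(x_F)\le\min_{i\in F}p^{\{i\}}(x_i)\le\pi^F(x_F)^{1/\beta},$$

so that $\mu\le(\pi^A)^{1/\beta}$. Each of the at most $q^{|A|}$ terms of $\sum_x\mu(x)^{\beta/(\beta-1)}\pi^A(x)^{-1/(\beta-1)}$ is therefore at most one. Now use $|y-1|\le\max(y,1)$ for $y\ge0$.

The exponents in (8) and (10) fit together, since $\gamma_\beta\cdot\beta/(\beta-1)=2$ for every $\beta$. This is the central point of the proof.

**(C) Distance within a block.** *For each integer $b\ge3$, there is $C=C(b,q)$ such that, for all $p$, all $t$ and all $B\subseteq S$ with $|B|\ge2$,*

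$$h^2(p_t^B,\pi^B)\le C\,|B|^{3b+1}\,\bar r_B^{\,\gamma_bt}. \tag{11}$$

Below, $C$ may change from line to line. By Proposition 1, $p_t^B=\sum_Pa_P\mu_P$, where $a_P=\mathbb P(\Sigma_t|_B=P)$ and $\mu_P=\bigotimes_{F\in P}p^F$. Call $P$ *light* if the number of its sites in non-singleton parts lies between $2$ and $b-1$, and *heavy* if this number is at least $b$. Collect the heavy partitions into a single term $a_\ast\mu_\ast$, with $\mu_\ast$ a probability measure. The partition into singletons has $\mu_P=\pi^B$, so

$$\frac{p_t^B}{\pi^B}-1=\sum_{P\text{ light}}a_P\Big(\frac{\mu_P}{\pi^B}-1\Big)+a_\ast\Big(\frac{\mu_\ast}{\pi^B}-1\Big).$$

The number $L$ of terms on the right is at most $C|B|^b$.

Put $\psi(y)=\min(y,y^2)$ for $y\ge0$. Then $(\sqrt{1+y}-1)^2\le\psi(|y|)$ for $y\ge-1$, and $\psi(y_1+\dots+y_L)\le L^2\sum_l\psi(y_l)$ for $y_l\ge0$. Hence

$$h^2(p_t^B,\pi^B)\le L^2\Big(\sum_{P\text{ light}}\mathbb E_\pi\psi\big(a_P\,|\mu_P/\pi^B-1|\big)+2a_\ast\Big). \tag{12}$$

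Let $P$ be light, with a largest part $F$ of size $\beta$. By (8), $a_P\le r_F^t\le\bar r_B^{\,\gamma_\beta t}$. Since $\psi(y)\le y^{\beta/(\beta-1)}$, we can apply (10) to the non-singleton sites of $P$. The term of $P$ in (12) is then at most $(1+q^b)\,\bar r_B^{\,2t}$.

A heavy partition induces a partition without singletons on some set of $b$ or $b+1$ sites. To find such a set, take whole non-singleton parts as long as the total stays below $b$. Then take the missing number of sites from the next part, but at least two. By (9) and a union bound,

$$a_\ast\le C|B|^{b+1}\bar r_B^{\,\gamma_bt}.$$

Inserting both estimates into (12) proves (11).

**Upper bound.** Put $m=3b+1$ and $s=m\,t_{\rm loc}$, and let $B(i)$ be the block of $\Sigma_s$ that contains $i$. For any sites $j_1,\dots,j_m$,

$$\mathbb P\big(j_1,\dots,j_m\in B(i)\big)\le\min_lr_{ij_l}^s\le\prod_lr_{ij_l}^{t_{\rm loc}}.$$

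Summation over these sites gives $\mathbb E|B(i)|^m\le(3/2)^m$. By (3), the properties of $h^2$, and (11),

$$h^2(p_{s+t},\pi)\le\mathbb E\sum_{B\in\Sigma_s}h^2(p_t^B,\pi^B)\le C\sum_{i<j}r_{ij}^{\gamma_bt}\,\mathbb E|B(i)|^m.$$

Therefore

$$d\big(t+(3b+1)t_{\rm loc}\big)^2\le C(b,q)\,H\big((1-1/b)\,t\big). \tag{13}$$

Choose $b$ with $b/(b-1)\le1+\delta$, and take $t=\lceil(t_*+k\,t_{\rm loc})\,b/(b-1)\rceil$. By (2), the right side of (13) is at most $C4^{-k}$. This is below $\varepsilon^2$ for a suitable $k=k(\varepsilon,\delta,q)$.

**Lower bound.** Fix an integer $K\ge3$ and put $s=2Kt_{\rm loc}$. Write $\theta_e=1-r_e$, and call a pair $e$ *slow* if $\theta_e\le1/(2K)$. Every other pair satisfies

$$r_e^{2(t+s)}\le r_e^{t_{\rm loc}}\,e^{-3t_{\rm loc}/2}.$$

By (5) and the definition of $t_{\rm loc}$, these pairs contribute at most $\frac14$ to $H(t+s)$.

Go through the slow pairs in order of increasing $\theta_e$. Accept a pair $e'$ unless there are a previously accepted pair $e$ and sites $i\in e$, $k\in e'$ with $\theta_{ik}\le K\theta_{e'}$. Let $M$ be the family of accepted pairs. Its members are disjoint, because $\theta_{ii}=0$. For distinct $e,e'\in M$ and $\theta=\max(\theta_e,\theta_{e'})$, we have

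$$r_{e|e'}\le1-\theta,\qquad r_er_{e'}\ge1-2\theta,\qquad r_{e\cup e'}\le1-K\theta.$$

Thus (6) holds with $\kappa=1/(K-2)$.

Every slow pair can be written as $e'=\{k,l\}$ in such a way that, for some $e\in M$ and $i\in e$,

$$r_{e'}\le r_e,\qquad\theta_{ik}\le K\theta_{e'}\le\tfrac12.$$

(For an accepted pair, take $e=e'$ and $i=k$.) Since $1-y\ge e^{-2y}$ on $[0,\frac12]$, we have $r_{e'}^s\le\exp(-2t_{\rm loc}\theta_{ik})\le r_{ik}^{t_{\rm loc}}$. It follows that

$$r_{e'}^{2(t+s)}\le r_e^{2t}\,r_{ik}^{t_{\rm loc}}\,r_{kl}^{t_{\rm loc}}.$$

For fixed $e$, the sum of the last two factors over $i\in e$, $k\in S$ and $l\ne k$ is at most $2\cdot\frac32\cdot\frac12$. Hence $H(t+s)\le\frac32V+\frac14$, with $V$ as in Lemma 1(a). If $H(t+s)\ge1$, then $V\ge H(t+s)/2$, and the lemma yields

$$d(t)\ge1-\frac4{K-2}-\frac{16}{H(t+2Kt_{\rm loc})}. \tag{14}$$

Choose $K$ and $k$ with $4/(K-2)+16\cdot4^{-k}<\varepsilon$. If $t=t_*-1-(2K+k)t_{\rm loc}$ is nonnegative, then (2) and (14) give $d(t)>1-\varepsilon$. If it is negative, the asserted bound is trivial. ∎

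### 3.5 Cutoff and its failure

For a linear chromosome, we use one mild assumption: for some fixed $c>0$,

$$\theta_{ij}\ge c\,\min\{1,\ \varrho_i+\dots+\varrho_{j-1}\}\qquad(i<j). \tag{15}$$

This holds for single crossovers. It also holds whenever recombination fractions are a fixed function of additive map distance that is nondecreasing and has slope one at the origin. No further restriction is placed on *interference*, that is, on the dependence between crossovers.

**Corollary 1 (Cutoff criterion).** *Consider a sequence of mechanisms with $n\to\infty$.*

(a) *If $t_{\rm loc}=o(t_*)$, there is cutoff, and $t_{\rm mix}(\varepsilon)\sim t_*$ for $0<\varepsilon<1$.*

(b) *Suppose that (15) holds and that the expected number of crossovers is $o(n)$. Then cutoff occurs if and only if $t_{\rm rel}=o(t_*)$, and in that case $t_{\rm mix}(\varepsilon)\sim t_*$.*

*Proof.* Part (a) follows from Theorem 2, as $\delta$ is arbitrary. In (b), necessity is Lemma 1(c). For sufficiency, (15) gives

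$$\sum_{j\ne i}r_{ij}^t\le2\sum_{l\ge1}e^{-ctl/t_{\rm rel}}+ne^{-ct},$$

so that $t_{\rm loc}=O(t_{\rm rel}+\log n)$. The average $\bar\varrho$ of the $\varrho_\alpha$ tends to zero, and Jensen's inequality gives $H(t)\ge(n-1)(1-\bar\varrho)^{2t}$. Hence $\log n=o(t_*)$, and (a) applies. ∎

If recombination fractions are nondecreasing with distance, then $H_1(t)\le H(t)$ and $H(t+t_{\rm loc})\le H_1(t)$. In that case, $t_*$ may be replaced by $t_1$ in the conclusion of (a).

The hypothesis of (a) cannot be weakened to $t_{\rm loc}\le c\,t_*$, however small the constant $c$ is. Nor can it be replaced by the *product condition* $t_{\rm rel}=o(t_{\rm mix})$, which is familiar from Markov chains (Levin and Peres 2017, Chap. 18).

**Example 1 (No cutoff).** Fix $a\in(0,\frac1{10}]$, and group the sites into $n/2$ couples, each with a left and a right member. With probability $a$, all left members come from one parent and all right members from the other. Otherwise, each couple chooses a parent by an independent fair coin.

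Then $r_{ij}=1-a$ within a couple, and $r_{ij}\le0.55$ for all other pairs. For large $n$, it follows that

$$t_{\rm rel}=1/a,\qquad t_{\rm loc}\le2\log n,\qquad t_*\ge\frac{\log n}{3a}.$$

In particular, $t_{\rm loc}\le6a\,t_*$. If $a$ is small enough, Theorem 2 gives $t_{\rm mix}(\frac12)\ge10\log n$.

With probability $a$, however, the first generation breaks all couples. On that event, only singletons remain after another $\lceil4\log n\rceil$ generations, with probability $1-o(1)$. By (4), $t_{\rm mix}(1-a/2)\le4\log n+2$ for large $n$. So there is no cutoff.

**Remark 2.** The upper bound in Theorem 2 is specific to two parents. Take three parents and group the sites into triples. Independently, let each triple be distributed over all three parents in uniformly random order with probability $a$, and otherwise come from one uniformly chosen parent. If $a\to0$, then $t_{\rm loc}=o(t_*)$ and $t_*\sim(\log n)/(2a)$.

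Initially, let the triples be independent and constant, with one letter of frequency $n^{-0.35}$. When $(1-a)^t\asymp n^{-0.6}$, the number of triples that show this letter three times is binomial. Its mean is of order $n^{0.05}$ under $p_t$ and of order $n^{-0.05}$ under $\pi$. Thus $d(t)\to1$ at $t\sim1.2\,t_*$.

### 3.6 Haldane's model with an arbitrary map

By (5), Corollary 1 gives no information when $t_*$ is of order $\log n$. This happens when all recombination fractions stay bounded away from zero, and distant pairs then compete with neighbouring ones. For Haldane's model, we can cover all cases at once. Put

$$\Theta(t)=\sum_\alpha\max\big\{(1-\varrho_\alpha)^2,\tfrac12\big\}^t,\qquad t_\Theta=\min\{t\in\mathbb N_0:\Theta(t)\le1\}.$$

**Theorem 3 (Independent crossovers).** *For $\varepsilon\in(0,\frac12]$ and $q\ge2$, there is $C=C(\varepsilon,q)$ such that, in Haldane's model with arbitrary $n$ and $\varrho_\alpha\in(0,\frac12]$,*

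$$t_\Theta-Ct_{\rm rel}\ \le\ t_{\rm mix}(1-\varepsilon)\ \le\ t_{\rm mix}(\varepsilon)\ \le\ t_\Theta+C\big(t_{\rm rel}+\log(2+t_\Theta)\big).$$

*Cutoff occurs if and only if $t_{\rm rel}=o(t_\Theta)$.*

The proof adds the sites to the ancestral tree one at a time. It shows that a new site is almost independent of the earlier ones when its ancestor is hard to predict from theirs.

*Proof.* Here $t_{\rm rel}=1/\min_\alpha\varrho_\alpha\ge2$, so that $\Theta(t+u)\le e^{-u/t_{\rm rel}}\Theta(t)$. Since $\Theta(t)\le H_1(t)+n2^{-t}$, the lower bound follows from (7) and Lemma 1(b).

For the upper bound, fix a site $k\ge2$. For $j<k$, put

$$\lambda_{jk}=\mathbb E\,\sigma_j\sigma_k=\prod_{\alpha=j}^{k-1}(1-2\varrho_\alpha).$$

We abbreviate $\lambda=\lambda_{k-1,k}$ and $r=1-\varrho_{k-1}=(1+\lambda)/2$.

**(A) Information carried by the earlier sites.** Label the ancestors $g$ generations back by the words $v\in\{+,-\}^g$, and give each an independent copy $\sigma^v$ of $\sigma$. These copies route every site $j$ to an ancestor $v_g(j)$. Let $A_v$ be the set of sites $j<k$ that are routed through $v$.

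Reveal $\sigma^v$ on $A_v$ only, generation by generation. Given this information, the variables $\sigma_k^v$ are independent. Their means are $m_v=\lambda_{jk}\sigma_j^v$ with $j=\max A_v$, or $m_v=0$ if $A_v$ is empty. The conditional probability $a_v$ that $k$ is routed through $v$ therefore satisfies

$$a_\varnothing=1,\qquad a_{v\pm}=a_v\,\frac{1\pm m_v}2.$$

Give the ancestors in generation $t$ independent types $\xi^v$ with law $p$. By Proposition 1, the sequence $x$ with $x_j=\xi_j^{v_t(j)}$ has law $p_t$. The revealed variables and all the $\xi^v$ together determine $x_1,\dots,x_{k-1}$. Given them, $x_k$ has law $\sum_{|v|=t}a_v\delta_{\xi_k^v}$.

The letters $\xi_k^v$ are independent of each other and of the weights $a_v$. The expected $\chi^2$-divergence of this conditional law from $p^{\{k\}}$ is thus at most $(q-1)J_t$, where

$$J_t=\mathbb E\sum_{|v|=t}a_v^2.$$

Relative entropy is convex and is bounded by the $\chi^2$-divergence. The mutual information hence satisfies

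$$I(x_k;\,x_1,\dots,x_{k-1})\le(q-1)J_t. \tag{16}$$

**(B) A recursion for $J_t$.** Put $K_g=\mathbb E\sum_{|v|=g}a_v^2m_v^2$. Then $J_{g+1}=(J_g+K_g)/2$, so that

$$J_t=2^{-t}+\sum_{g=0}^{t-1}2^{-(t-g)}K_g. \tag{17}$$

Charging each $v$ with $A_v\ne\varnothing$ to the largest site in $A_v$ gives

$$K_g\le\sum_{j<k}\lambda_{jk}^2\,\mathbb E\,a_{v_g(j)}^2.$$

Along the ancestral line of $j$, the weight is multiplied at $v$ by $(1+m_v\sigma_j^v)/2$. Given the preceding generations, $m_v\sigma_j^v$ has mean $\lambda_{jk}$, and $m_v^2\le\lambda^2$. The conditional second moment of the multiplier is thus at most

$$\tfrac14(1+2\lambda_{jk}+\lambda^2)=r^2-\tfrac12(\lambda-\lambda_{jk})\le r^2e^{-(\lambda-\lambda_{jk})/2}.$$

Now $\lambda_{jk}=\lambda z_j$, where $0\le z_j\le e^{-2(k-1-j)/t_{\rm rel}}$. The function $z\mapsto z^2e^{-g\lambda(1-z)/2}$ is increasing on $[0,1]$. Comparing the sum over $j$ with an integral gives

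$$K_g\le r^{2g}\Big(1+\frac{t_{\rm rel}}2\int_0^1z\,e^{-g\lambda(1-z)/2}\,dz\Big)\le r^{2g}\Big(1+t_{\rm rel}\min\Big\{\frac14,\frac1{g\lambda}\Big\}\Big). \tag{18}$$

**(C) Summation.** Let $t\ge t_{\rm rel}$. Suppose first that $\varrho_{k-1}\le\frac14$, so that $\lambda\ge\frac12$ and $2r^2\ge\frac98$. For $0\le g<t$, (18) gives

$$K_g\le4r^{2g}\,\frac t{g+1}\le4(t-g)\,r^{2g}.$$

By (17),

$$J_t\le r^{2t}\Big(1+4\sum_{l\ge1}l\,(8/9)^l\Big)=289\,r^{2t}.$$

If $\varrho_{k-1}>\frac14$, we use $K_g\le2t\,r^{2g}$ instead. This gives $J_t\le3t^2\max\{r^2,\frac12\}^t$, and here $\max\{r^2,\frac12\}\le\frac9{16}$.

The relative entropy of $p_t$ with respect to $\pi$ is the sum of the left sides of (16) over $k$. For $t=t_\Theta+u$ with $u\ge t_{\rm rel}$, Pinsker's inequality now yields

$$d(t)^2\le\frac{q-1}2\Big(289\,e^{-2u/t_{\rm rel}}+3t^2\,(9/16)^u\Big).$$

This is at most $\varepsilon^2$ once $u\ge C(t_{\rm rel}+\log(2+t_\Theta))$. Finally, $t_\Theta\ge\log_2(n-1)$ tends to infinity with $n$. The cutoff criterion therefore follows from the two bounds and Lemma 1(c). ∎

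**Corollary 2 (Equally spaced sites).** *In Haldane's model with $\varrho_\alpha\equiv\varrho$, there is cutoff. Up to an error $O_{\varepsilon,q}(1/\varrho+\log\log n)$,*

$$t_{\rm mix}(\varepsilon)=\begin{cases}\dfrac{\log n}{2\,|\log(1-\varrho)|},&0<\varrho\le1-1/\sqrt2,\\[2ex]\log_2n,&1-1/\sqrt2\le\varrho\le\frac12.\end{cases}$$

∎

## 4 Discussion

The bound of Rabani et al. (1998) waits until every pair of sites has been separated. Theorems 1 and 2 show that, with a bounded alphabet and $t_{\rm loc}=o(t_*)$, the population is mixed at $t_*$, half the time given by (4). Theorem 3 connects this regime with the uniform crossover studied by Caputo et al. (2025) and Kim and Seo (2025). It shows that their time $\log_2n$ persists, to leading order, down to the recombination fraction $1-1/\sqrt2\approx0.293$. This is a spacing of about 44 centimorgans. For closer spacing, associations between neighbours outlast the weak associations between the many distant pairs. For uniform crossover itself, the earlier papers give finer information, such as cutoff profiles for particular initial populations.

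Several ingredients have precedents. The second-moment argument for Theorem 1 is a relative of the one used by Miller and Peres (2012) and in the information percolation of Lubetzky and Sly (2016). Sums of exponentials such as $H$ govern cutoff for product chains (Barrera, Lachaud and Ycart 2006), where Hellinger distance is a standard tool. The count behind (8) is that of Plotkin (1960). In the proof of Theorem 3, conditioning on the types of the ancestors follows Caputo et al. (2025), and revealing trajectories one at a time recalls the entropy method of Morris (2009) for card shuffling. What we add is the matching of (8) with (10), which makes all blocks larger than pairs irrelevant to leading order, and the recursion (17), which handles linkage through the ancestry of the earlier sites.

Some questions remain open. We do not know whether the factor $1+\delta$ in Theorem 2 can be removed, or whether the logarithmic term in Theorem 3 is needed. When $t_{\rm loc}$ and $t_*$ are comparable, Example 1 shows that cutoff can fail, and we have no characterisation for general mechanisms. In particular, interference between crossovers is not covered when the mixing time is of order $\log n$. It would also be of interest to adapt the method to exchange dynamics whose equilibrium is not a product measure, such as those of Abbaszadeh Minab et al. (2026).
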